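\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\reg}{\operatorname{reg}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\up}[1]{^{\langle #1\rangle}}

\begin{document}

\title{Hilbert functions of $d$-regular ideals via interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Murai's description of the Hilbert functions of graded ideals of regularity at most $d$. The proof is the same in every characteristic and needs neither generic initial ideals nor the Eliahou--Kervaire formula. It quotes only Macaulay's theorem and the behavior of regularity under a hyperplane section. The required $M$-vector is obtained by evaluating the forms of degree $d$ in the ideal at an explicit finite set of points.
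\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $K$ is an arbitrary field, $S=K[x_1,\dots,x_n]$ carries the standard grading, and $d$ is a positive integer. For a finitely generated graded $S$-module $M$, we denote by $H(M,t)=\dim_K M_t$ its Hilbert function and by $\reg(M)=\max\{j-i:\mathrm{Tor}_i(M,K)_j\ne0\}$ its regularity. A graded ideal $I$ is \textit{$d$-regular} if $\reg(I)\le d$.

Macaulay \cite{Ma} determined which functions are Hilbert functions of graded ideals, and Murai \cite{Mu} solved the same problem for $d$-regular ideals. Call $(\ell_1,\dots,\ell_n)\in\NN^n$ an \textit{$M$-vector} if some nonzero standard graded $K$-algebra $A$ has $\dim_K A_{k-1}=\ell_k$ for $k=1,\dots,n$. Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[Murai]\label{main}
A function $H:\NN\to\NN$ is the Hilbert function of a nonzero proper $d$-regular graded ideal of $S$ if and only if the following two conditions hold.
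\begin{itemize}
\item[(i)] For some $\ell=(\ell_1,\dots,\ell_n)\in\NN^n$,
\begin{itemize}
\item[(a)] $\ell$ is an $M$-vector and $\ell_2\le d$;
\item[(b)] $H(t)=\sum_{k=1}^n\ell_k\binom{n-k+t-d}{n-k}$ whenever $t\ge d$;
\item[(c)] $H(d-1)\le\ell_n$.
\end{itemize}
\item[(ii)] $H(0)=0$, and $H(t)\up{n-1}\le H(t+1)$ whenever $t<d-1$.
\end{itemize}
\end{theorem}

The operation $a\mapsto a\up{n-1}$ is recalled in \S3. For $n=1$ the inequality $\ell_2\le d$ is omitted.

The proof in \cite{Mu} has two stages. The first reduces the problem to strongly stable ideals. It uses generic initial ideals, the theorem of Bayer and Stillman \cite{BS} on their regularity, the Eliahou--Kervaire formula \cite{EK}, and a transfer from positive characteristic to characteristic $0$. The second obtains (a) from simplicial complexes, through Alexander duality, algebraic shifting and Stanley's theorem on $h$-vectors. In work on ideals with linear resolution, Nagel and Sturgeon \cite{NS} and Herzog, Sharifan and Varbaro \cite{HSV} replaced the second stage by direct bijections. The argument of \cite{HSV} is the simplest that we know. Both papers keep the first stage.

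We remove the first stage altogether, and work with the given ideal $I$ itself. The sum $\ell_1+\dots+\ell_k$ will be the dimension of the restriction of $I_d$ to a general $k$-dimensional subspace of $K^n$. This dimension can be measured at points indexed by the monomials of degree $<k$ in $d$ variables, because a nonzero form of degree $d$ cannot vanish on $d+1$ hyperplanes. Discard each point that imposes no new condition on $I_d$. The discarded monomials form an ideal, and this proves (a).

In \S1 we derive (b) and (c) from one exact sequence. The interpolation argument, which is the new part of the proof, occupies \S2. In \S3 we finish the proof of Theorem \ref{main}. The ideal used there for sufficiency is Murai's, and we verify its strong stability with the bijection of \cite{HSV}. Its regularity and Hilbert function then come from \S1. No result of \cite{Mu}, \cite{NS} or \cite{HSV} is assumed. The two textbook results that we quote are Lemmas \ref{section} and \ref{macaulay}.

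\section{Regularity and hyperplane sections}

We begin with a standard property of regularity.

\begin{lemma}[{\cite[Proposition 20.20]{Ei}}]\label{section}
Let $M$ be a finitely generated graded $S$-module, $h$ a linear form such that $(0:_Mh)$ has finite length, and $r$ an integer. Then $\reg(M)\le r$ if and only if $\reg(M/hM)\le r$ and $(0:_Mh)_t=0$ for all $t>r$.
\end{lemma}

\begin{definition}
Let $I\subset S$ be a proper graded ideal. For $0\le k\le n$, let $I^{(k)}\subset K[x_1,\dots,x_k]$ be the image of $I$ under the substitution $x_{k+1}=\dots=x_n=0$. Thus $I^{(0)}=0$ and $I^{(n)}=I$. For $1\le k\le n$, put
\[
\ell_k(I)=H(I^{(k)},d)-H(I^{(k-1)},d),
\qquad
N_k(I)=(I^{(k)}:x_k)/I^{(k)},
\]
and write $\ell(I)=(\ell_1(I),\dots,\ell_n(I))$. The coordinates are \textit{filter-regular} for $I$ if every $N_k(I)$ has finite length.
\end{definition}

The next proposition serves both directions of Theorem \ref{main}. Its first assertion is a form of the regularity criterion of \cite{BS}.

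\begin{proposition}\label{hilbert}
Let $I$ be a nonzero proper graded ideal for which the coordinates are filter-regular. Then $I$ is $d$-regular if and only if $N_k(I)_t=0$ for all $k$ and all $t\ge d$. In that case $H(I,d-1)\le\ell_n(I)$ and
\[
H(I,t)=\sum_{k=1}^n\ell_k(I)\binom{n-k+t-d}{n-k}\qquad\text{for }t\ge d.
\]
\end{proposition}

\begin{proof}
Put $Q_k=S/(I,x_{k+1},\dots,x_n)$. Multiplication by $x_k$ on $Q_k$ has kernel $N_k(I)$ and cokernel $Q_{k-1}$. Since $\reg(Q_n)=\reg(I)-1$ and $Q_0=K$, the first assertion follows from $n$ applications of Lemma \ref{section} with $r=d-1$.

Now suppose that $I$ is $d$-regular, and consider the exact sequence
\[
0\longrightarrow (I^{(k)}:x_k)_{t-1}\xrightarrow{\ x_k\ } I^{(k)}_t\longrightarrow I^{(k-1)}_t\longrightarrow0 .
\]
For $k=n$ and $t=d$ it gives $\ell_n(I)=\dim_K(I:x_n)_{d-1}\ge H(I,d-1)$. For $t>d$ its first term is $I^{(k)}_{t-1}$. Hence the series $F_k=\sum_{t\ge d}H(I^{(k)},t)z^{t-d}$ satisfy
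\[
(1-z)F_k=F_{k-1}+\ell_k(I),\qquad F_0=0 .
\]
Therefore $F_n=\sum_{k=1}^n\ell_k(I)/(1-z)^{n-k+1}$, which is the stated formula.
\end{proof}

\section{Interpolation and $M$-vectors}

In this section $K$ is infinite. Our goal is to show that $\ell(I)$ is an $M$-vector after a suitable change of coordinates.

\begin{definition}
Identify $K^n$ with the ring $K[z]/(z^n)$ by sending $(c_1,\dots,c_n)$ to $c_1+c_2z+\dots+c_nz^{n-1}$. The subspace $E_k\subset K^n$ defined by $x_{k+1}=\dots=x_n=0$ then consists of the polynomials of degree $<k$. Choose distinct elements $s_0=0,s_1,\dots,s_d$ of $K$ and put $q_j=1+s_jz$. Each $q_j$ is a unit, so multiplication by $q_j$ is an element of $\GL_n(K)$. For $\alpha\in\NN^d$, write $|\alpha|=\alpha_1+\dots+\alpha_d$, and define
\[
p_\alpha=q_1^{\alpha_1}\cdots q_d^{\alpha_d}\in K^n,
\qquad
P_k=\{p_\alpha:|\alpha|<k\}\subset E_k\quad(1\le k\le n).
\]
\end{definition}

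\begin{lemma}\label{interpolation}
A form of degree $d$ that vanishes on $P_k$ vanishes on $E_k$.
\end{lemma}

\begin{proof}
For $k=1$ this holds by homogeneity. Assume it for some $k<n$, and let $f\in S_d$ vanish on $P_{k+1}$. For $j=0,\dots,d$ we have $q_jP_k\subset P_{k+1}$, so the form $p\mapsto f(q_jp)$ vanishes on $P_k$, and hence on $E_k$. Thus $f$ vanishes on the hyperplanes $q_0E_k,\dots,q_dE_k$ of $E_{k+1}$. These are distinct: if $i\ge1$ and $j\ne i$, then every polynomial in $q_iE_k$ has the root $-1/s_i$, while $q_j\in q_jE_k$ does not. A nonzero form of degree $d$ has at most $d$ linear factors, so $f$ vanishes on $E_{k+1}$.
\end{proof}

\begin{exam}
Let $d=2$ and $n=3$. In the projective plane, $P_3$ consists of the vertices $q_1,q_2,q_1q_2$ of a triangle and the points $1,q_1^2,q_2^2$, one on each side. A conic through all six points would contain all three sides.
\end{exam}

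Let $I\subset S$ be a proper graded ideal. Each $p\in K^n$ gives a linear functional $\ev(p):f\mapsto f(p)$ on $I_d$. For $X\subset K^n$, let $\rk(X)$ be the dimension of the span of the $\ev(p)$ with $p\in X$. This is the codimension in $I_d$ of the forms vanishing on $X$, so Lemma \ref{interpolation} gives
\begin{equation}\label{rank}
\rk(P_k)=\rk(E_k)=H(I^{(k)},d).
\end{equation}
We call the coordinates \textit{general} for $I$ if $\rk(X)\ge\rk(gX)$ for all $X\subset P_n$ and all $g\in\GL_n(K)$. Applying this inequality to both $g$ and $g^{-1}$, we see that in general coordinates
\begin{equation}\label{invariance}
\rk(X)=\rk(gX)\qquad\text{whenever $X\subset P_n$ and $gX\subset P_n$.}
\end{equation}

\begin{lemma}\label{coordinates}
There are coordinates which are both general and filter-regular for $I$.
\end{lemma}

\begin{proof}
Take the rows $h_1,\dots,h_n\in S_1$ of a matrix $h\in\GL_n(K)$ as new coordinates. This replaces $\rk(X)$ by $\rk(h^{-1}X)$. For each of the finitely many $X\subset P_n$, this number is the rank of a matrix of regular functions of $h$, so it is maximal on a nonempty Zariski open set. Hence there is a nonzero polynomial $\Delta$ such that every $h$ with $\Delta(h)\ne0$ is invertible and gives general coordinates.

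Choose $h_n,\dots,h_1$ in this order. When choosing $h_k$, require that $\Delta$ remain nonzero as a polynomial in the rows not yet chosen. Require also that $h_k$ lie in no associated prime of $S/(I,h_{k+1},\dots,h_n)$ other than $(x_1,\dots,x_n)$. Each requirement excludes a proper closed subset of $S_1$, so both can be met. By the second, the kernel of $h_k$ on this module has finite length.
\end{proof}

\begin{proposition}\label{mvector}
If $I_d\ne0$ and the coordinates are general for $I$, then $\ell(I)$ is an $M$-vector and $\ell_2(I)\le d$.
\end{proposition}

\begin{proof}
Let $\prec$ be the degree lexicographic order on $\NN^d$, and put
\[
\OO=\bigl\{\alpha\in\NN^d: |\alpha|<n,\ \ev(p_\alpha)\notin\operatorname{span}\{\ev(p_\beta):\beta\prec\alpha\}\bigr\}.
\]
For $k\le n$, exactly $\rk(P_k)$ elements of $\OO$ have $|\alpha|<k$. By \eqref{rank}, the set $\OO$ is nonempty and has exactly $\ell_k(I)$ elements with $|\alpha|=k-1$.

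Let $e_1,\dots,e_d$ be the unit vectors of $\NN^d$. We claim that $\alpha\notin\OO$ implies $\alpha+e_j\notin\OO$. We may assume $|\alpha|<n-1$. Put $X=\{p_\beta:\beta\prec\alpha\}$ and $Y=X\cup\{p_\alpha\}$. Both $Y$ and $q_jY$ lie in $P_n$, so \eqref{invariance} and $\alpha\notin\OO$ give
\[
\rk(q_jY)=\rk(Y)=\rk(X)=\rk(q_jX).
\]
Thus $\ev(p_{\alpha+e_j})$ is a linear combination of the $\ev(p_{\beta+e_j})$ with $\beta\prec\alpha$. Since $\beta+e_j\prec\alpha+e_j$, this proves the claim.

Consequently the monomials $y^\alpha$ with $\alpha\notin\OO$ span a proper ideal of $K[y_1,\dots,y_d]$. The quotient has dimension $\ell_k(I)$ in degree $k-1$, and dimension at most $d$ in degree $1$.
\end{proof}

\begin{rem}
The statement of Proposition \ref{mvector} is closely related to Green's hyperplane restriction theorem \cite{Gr}, and it can also be deduced from \cite{HSV} by passing to a generic initial ideal. The greedy choice of $\OO$ goes back to Macaulay \cite{Ma}. It is combined with generic coordinates in algebraic shifting \cite{Ka}, and is applied to commuting operators on a matroid in \cite{FK}. Interpolation sets cut out by hyperplanes are also classical; see \cite{CY}. We have not seen the points $p_\alpha$ used to produce an $M$-vector.
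\end{rem}

\section{The characterization of Hilbert functions}

We first recall Macaulay's theorem. For $m\ge1$, every integer $a>0$ has a unique expansion $a=\sum_{i=j}^m\binom{a_i}{i}$ with $a_m>\dots>a_j\ge j\ge1$, and one sets
\[
a\up m=\sum_{i=j}^m\binom{a_i+1}{i}.
\]
We also put $0\up m=0$ and $a\up0=a$. The function $a\mapsto a\up m$ is strictly increasing, because integers are ordered as their sequences $(a_m,a_{m-1},\dots)$ are ordered lexicographically.

Order the monomials of each degree lexicographically, with $x_1>\dots>x_n$. A subspace of $S_t$ is a \textit{lexsegment} if it is spanned by the $a$ largest monomials of degree $t$ for some $a\ge0$.

\begin{lemma}[{Macaulay \cite{Ma}; see \cite[\S5.5]{KR}}]\label{macaulay}
If $V\subset S_t$ is a subspace of dimension $a$, then $\dim_K S_1V\ge a\up{n-1}$. If $V$ is a lexsegment, then equality holds and $S_1V$ is a lexsegment. In particular, every graded ideal has the same Hilbert function as an ideal whose homogeneous components are lexsegments.
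\end{lemma}

The necessity of the conditions now follows at once.

\begin{theorem}\label{necessity}
The Hilbert function of a nonzero proper $d$-regular graded ideal $I\subset S$ satisfies conditions $\mathrm{(i)}$ and $\mathrm{(ii)}$ of Theorem \ref{main}.
\end{theorem}

\begin{proof}
Condition (ii) follows from $I_0=0$ and Lemma \ref{macaulay}. Extending $K$ changes neither the Hilbert function nor the regularity, so we may assume that $K$ is infinite. Choose coordinates as in Lemma \ref{coordinates} and take $\ell=\ell(I)$. Since $I$ is nonzero and generated in degrees at most $d$, we have $I_d\ne0$. Proposition \ref{mvector} gives (a), and Proposition \ref{hilbert} gives (b) and (c).
\end{proof}

We turn to sufficiency. For a monomial $u\ne1$, let $\max(u)$ be the largest index of a variable dividing $u$. A set $W$ of monomials is \textit{strongly stable} if $ux_i\in W$ implies $ux_j\in W$ for all $j<i$. The set in the next lemma was introduced in \cite{Mu}, and the proof follows \cite{HSV}.

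\begin{lemma}\label{stable}
Let $\ell\in\NN^n$ be an $M$-vector with $\ell_2\le d$. For each $k$ there are at least $\ell_k$ monomials $u\in S_d$ with $\max(u)=k$. The set $W$ formed by the $\ell_k$ largest of them, for $k=1,\dots,n$, is strongly stable.
\end{lemma}

\begin{proof}
Since $\ell_2\le d$, the vector $\ell$ is realized by a quotient $K[y_1,\dots,y_d]/L$. By Lemma \ref{macaulay} we may assume that the components of $L$ are lexsegments. Then $\OO=\{\alpha\in\NN^d:|\alpha|<n,\ y^\alpha\notin L\}$ consists, for $k=1,\dots,n$, of the $\ell_k$ lexicographically smallest $\alpha$ with $|\alpha|=k-1$. The map
\[
w(\alpha)=x_{1+\alpha_1}\,x_{1+\alpha_1+\alpha_2}\cdots x_{1+\alpha_1+\dots+\alpha_d}
\]
is a bijection from the vectors with $|\alpha|=k-1$ to the monomials $u\in S_d$ with $\max(u)=k$, and it reverses the lexicographic order. This proves the first assertion and shows that $W=w(\OO)$.

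Let $\alpha\in\OO$, and let $x_i$ divide $w(\alpha)$, where $i\ge2$. It suffices to show that $w(\alpha)x_{i-1}/x_i\in W$. Suppose that $x_i$ first occurs as the $j$-th factor of $w(\alpha)$. Then $\alpha_j>0$ and
\[
w(\alpha)x_{i-1}/x_i=w(\beta),\qquad \beta=\alpha-e_j+e_{j+1},
\]
where $e_{d+1}=0$. If $j<d$, then $|\beta|=|\alpha|$ and $\beta$ is lexicographically smaller than $\alpha$. If $j=d$, then $y^\beta$ divides $y^\alpha$. Either way $\beta\in\OO$.
\end{proof}

\begin{theorem}\label{sufficiency}
Every function $H$ satisfying conditions $\mathrm{(i)}$ and $\mathrm{(ii)}$ of Theorem \ref{main} is the Hilbert function of a nonzero proper $d$-regular monomial ideal $J\subset S$.
\end{theorem}

\begin{proof}
Let $W$ be the set that Lemma \ref{stable} attaches to $\ell$. The monomials $u$ with $ux_n\in W$ span a lexsegment $B\subset S_{d-1}$ of dimension $\ell_n$. Hence $H(d-1)\le\dim_KS_{d-1}$ by (c). Since $a\mapsto a\up{n-1}$ is strictly increasing and sends $\dim_KS_t$ to $\dim_KS_{t+1}$, descending induction and (ii) give $H(t)\le\dim_KS_t$ for all $t<d$. So we can define $J=\bigoplus_{t\ge0}J_t$ by
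\[
J_t=\begin{cases}
\text{the lexsegment of dimension $H(t)$ in $S_t$}&\text{if }t<d,\\
S_{t-d}\cdot\operatorname{span}(W)&\text{if }t\ge d.
\end{cases}
\]
For $t<d-1$ we have $S_1J_t\subset J_{t+1}$ by (ii) and Lemma \ref{macaulay}. By (c) we have $J_{d-1}\subset B$, so $x_nJ_{d-1}\subset J_d$, and the strong stability of $W$ gives $S_1J_{d-1}\subset J_d$. Thus $J$ is a monomial ideal. It is proper because $H(0)=0$, and nonzero because $\ell_1=1$. Also $J^{(k)}=J\cap K[x_1,\dots,x_k]$, so $\ell(J)=\ell$.

We claim that $N_k(J)_t=0$ for $t\ge d$. Let $u\in K[x_1,\dots,x_k]$ be a monomial of degree at least $d$ with $ux_k\in J$. Write $ux_k=vv'$ with $v\in W$, and choose a variable $x_i$ dividing $v'$, which has positive degree. If $x_k$ divides $v'$, then $v$ divides $u$. Otherwise $x_k$ divides $v$ and $i<k$, so $vx_i/x_k$ lies in $W$ and divides $u$. In both cases $u\in J$, which proves the claim.

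In particular the coordinates are filter-regular for $J$. By Proposition \ref{hilbert} and (b), the ideal $J$ is $d$-regular and $H(J,t)=H(t)$ for $t\ge d$. For $t<d$ this equality holds by construction.
\end{proof}

Theorems \ref{necessity} and \ref{sufficiency} together prove Theorem \ref{main}.

\begin{exam}
Let $n=4$, $d=2$ and $\ell=(1,2,1,1)$. In Lemma \ref{stable} we have
\[
\OO=\{(0,0),(0,1),(1,0),(0,2),(0,3)\},\qquad
W=\{x_1^2,\,x_1x_2,\,x_2^2,\,x_1x_3,\,x_1x_4\}.
\]
Condition (c) allows $H(1)=0$ or $H(1)=1$. The corresponding ideals are $J=(W)$ and $J=(x_1,x_2^2)$.
\end{exam}

\end{document}
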